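# The exponential bifurcation locus contains no small copies of itself

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the self-similarity of the Mandelbrot set has no counterpart in the exponential family. A topological embedding of a piece of the bifurcation locus that preserves the multipliers of indifferent cycles must also preserve their periods. Hence tuning is never a homeomorphism, not even locally or on the non-escaping parameters. This answers negatively a question usually attributed to Milnor. The result follows from a sharp estimate on the size of satellite components, which rests on an a priori bound for the singular orbit.

## 1. Introduction

Self-similarity is an organizing principle for parameter spaces in holomorphic dynamics. Douady and Hubbard [DH85] attached a homeomorphic copy of the Mandelbrot set to each of its hyperbolic components. For a component of period $n$ the embedding, called *tuning*, multiplies the periods of non-repelling cycles by $n$ and preserves their multipliers, with a possible exception at the root. Its inverse is called *straightening*. McMullen [McM00] showed that copies of this kind appear in all families of rational maps with bifurcations.

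The simplest transcendental parameter space is that of the maps
$$f_\kappa(z)=e^z+\kappa,\qquad \kappa\in\mathbb C .$$
Its hyperbolic components are arranged much as those of the Mandelbrot set, and tuning makes sense combinatorially [Sch03, RS08]. Whether tuning is realized by a homeomorphism is a question usually attributed to Milnor; see the discussions of renormalization in [Sch99, Rem06b]. Building on Douady and Goldberg [DG88], Rempe [Rem06b] found an obstruction to renormalization between dynamical planes. This does not decide the question, because a homeomorphism of parameter spaces need not come from conjugacies.

Recent work has been on the positive side. Astorg, Benini and Fagella [ABF26] constructed homeomorphic copies of a universal model in the activity loci of asymptotic values, for suitable meromorphic families. Drach and Dudko [DD26] extended much of Yoccoz's theory to a class of entire maps without asymptotic values. Neither result covers the exponential family.

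In this paper we prove that the answer is negative. The main tool comes from the Accessibility Theorem of [ABF21]. There, an asymptotic value is sent along the central curve of its own tract. The exponential contraction in the tract beats the polynomial distortion allowed by Koebe's theorem, and an attracting cycle appears. We apply this mechanism to two consecutive returns, with constants that do not depend on the return time. The resulting curves are barriers that the singular orbit cannot cross as the parameter moves.

### Statement of results

We write $f=f_\kappa$ and
$$\xi_n=f^n(\kappa),\qquad R_n=\max_{0\le k\le n}|\xi_k|,\qquad F(t)=e^t-1 .$$
For $H\ge0$, let $\log^*H$ be the least $k\ge 0$ with $H\le F^k(1)$. A parameter is *attracting* or *indifferent* if $f$ has a cycle of that type. It is *$n$-doubling* if $f^{n+1}$ has a fixed point of multiplier $-1$.

Our first result says that, on a connected set with few doubling parameters, the singular orbit grows either polynomially or like a tower of exponentials.

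**Theorem A (Growth Theorem).** *There is a constant $L_0$ with the following property. Let $L\ge L_0$, $N\in\mathbb N\cup\{\infty\}$ and $Y_n=(L(n+1))^4$. Let $\mathcal C$ be a connected set of non-attracting parameters such that:*

1. *some parameter in $\mathcal C$ has its singular orbit in $D(0,L)$;*
2. *for every $n\le N$, at most $L(n+1)$ parameters in $\mathcal C$ are $n$-doubling.*

*Then $|\operatorname{Im}\xi_n|\le Y_n$ for all $\kappa\in \mathcal C$ and $n\le N$. Moreover, if $n\le N$ and $R_n>2Y_n$, then $R_{n+1}>2Y_{n+1}$ and $R_{n+1}/4\ge F(R_n/4)$.*

Let $\mathcal N$ be the set of indifferent parameters. For $\kappa\in\mathcal N$, let $\operatorname{per}(\kappa)$ and $\mu(\kappa)$ be the period and the multiplier of the indifferent cycle. If $\mu(c)$ is a primitive $q$-th root of unity with $q\ge2$, then a *satellite* component $V$ of period $q\operatorname{per}(c)$ is attached at $c$, its *root* (see Section 2.1).

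**Definition 1.1 (Height and crown).** The *height* of $\kappa\in\partial V$ is the number of turns, not necessarily an integer, that the multiplier makes along $\partial V$ between the root and $\kappa$. The *crown* $X(W)$ of a hyperbolic component $W$ is the union of $\partial W$ and the boundaries of its satellites.

In the Mandelbrot set, Yoccoz's inequality shows that satellites of large period are small. Exponential satellites are all unbounded. Our second result determines the height at which they leave their root.

**Theorem B (Height Theorem).** *Let $W$ be a hyperbolic component and let $c\in\partial W$ be irrationally indifferent. Let $V_j$ be satellites of $W$, of periods $N_j$, whose roots tend to $c$. Let $\kappa_j\in\partial V_j$ have height $H_j$.*

*(a) If $\log^*H_j-N_j\to-\infty$, then $\kappa_j\to c$.*

*(b) If $\log^*H_j-N_j\to+\infty$, then $\kappa_j\to\infty$.*

Thus the period can be read from the multipliers and the topology of parameter space. This gives our main result.

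**Theorem C (Invariance of the period).** *Let $W$ be a hyperbolic component of period $p$, let $c\in\partial W$ with $\operatorname{per}(c)=p$, and let $U$ be a neighborhood of $c$. Let $h:U\cap X(W)\to\mathcal N$ be continuous, with $\mu\circ h=\mu$. Then $\operatorname{per}(h(c))\ge p$. If $h$ is a homeomorphism onto its image, then $\operatorname{per}(h(c))=p$.*

**Corollary D (No small copies).** *Let $Z$ be the bifurcation locus, or its non-escaping part, and let $U\subset\mathbb C$ be open. Let $\tau:U\cap Z\to\mathbb C$ be a topological embedding that sends indifferent parameters to indifferent parameters with the same multiplier. Then $\tau$ preserves their periods. In particular, there is no tuning homeomorphism of period $n\geq2$, even locally.*

Theorem C also shows that two tuned sets of different periods are never homeomorphic by a map preserving multipliers. So changing the model, as in [ABF26], cannot help. All these statements concern copies in the sense of Douady and Hubbard. We make no claim about embeddings that ignore multipliers.

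### Structure of the paper

Section 2 collects known facts and elementary estimates. Section 3 constructs the barriers and proves Theorem A. Section 4 shows that periodic rays land at repelling cycles when the singular orbit grows slowly. Section 5 combines these results to prove Theorem B, and Section 6 proves Theorem C and Corollary D.

## 2. Preliminaries

### 2.1. Hyperbolic components and rays

Let $s=s_1s_2\dots$ be a bounded sequence of integers and let $\sigma$ be the shift. The *dynamic ray* $g_s$ is determined for large $t$ by
$$f(g_s(t))=g_{\sigma s}(F(t)),\qquad g_s(t)=t+2\pi i s_1+o(1).$$
It is continued to smaller $t>0$ by pulling back, as long as this is possible [SZ03a]. It *lands* at $z$ if it is defined for all $t>0$ and tends to $z$ as $t\to0$. Its period is that of $s$.

We use the following known facts. For (F1) see [BR84, EL92], and for (F2) see [RS09]. For (F3)–(F5) see [SZ03b, RS08, RS09] and the summary in [Rem06a, §§2–4].

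**(F1)** The map $f$ has at most one non-repelling cycle. If it has one, then $\xi_n\not\to\infty$. If that cycle is attracting or parabolic, then $(\xi_n)$ is bounded.

**(F2)** Let $V$ be a hyperbolic component of period $N$. For $\kappa\in\overline V$ put $\Sigma_V(\kappa)=\sum_{k=0}^{N-1}f^k(z)$, where $z$ lies on the non-repelling cycle. Thus $e^{\Sigma_V}=(f^N)'(z)$. The map $\Sigma_V$ is a homeomorphism from $\overline V$ onto the closed left half-plane, and it takes $\partial V$ onto the imaginary axis.

**(F3)** An indifferent parameter $c$ of period $p$ lies on the boundary of exactly one component $W$ of period $p$. If $\mu(c)$ is a primitive $q$-th root of unity with $q\geq2$, then $c$ also lies on the boundary of exactly one component $V$ of period $pq$. We call $V$ a satellite of $W$ with root $c$. All other points of $\partial V$ have period $pq$. No further component has $c$ on its boundary.

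**(F4)** In this situation, continue the cycle of period $p$ analytically from $c$ along $\partial V$. At each parameter of $\partial V\setminus\{c\}$, its points are landing points of rays of period $pq$.

**(F5)** All periodic rays landing at one point have the same period. If a periodic ray lands at a repelling point, then for nearby parameters it lands at the continuation of that point.

In this notation, the height of $\kappa\in\partial V$ is $|\Sigma_V(\kappa)-\Sigma_V(c)|/2\pi$.

### 2.2. Distortion in half-planes

We give a half-plane $\mathbb H$ the hyperbolic metric $|dz|/\operatorname{dist}(z,\partial\mathbb H)$. "Lipschitz" will refer to this metric in the domain and the Euclidean metric in the range.

**Lemma 2.1.** *Let $\phi$ be univalent on $\mathbb H$, let $a\notin\phi(\mathbb H)$ and let $z_0\in\mathbb H$. Then*
$$\log\phi',\qquad \log(\phi-a),\qquad \log\frac{\phi(z)-\phi(z_0)}{z-z_0}$$
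*are $10$-Lipschitz.*

*Proof.* We estimate the derivative at a point, normalized to be $0$ with $\operatorname{dist}(0,\partial\mathbb H)=1$. The theorems of Bieberbach and Koebe give the bound $4$ for the first two functions. The derivative of the third is $\phi'(0)/(\phi(0)-\phi(z_0))+1/z_0$. By Koebe's theorem this is at most $10$ in modulus when $|z_0|\ge1/2$. The maximum principle in $z_0$ gives the same bound for $|z_0|<1/2$. ∎

**Lemma 2.2 (Inverse branches).** *If $k\ge1$ and $\mathbb H$ contains none of $\xi_0,\dots,\xi_{k-1}$, then every branch of $f^{-k}$ is defined, univalent and $10$-Lipschitz on $\mathbb H$. If $R_n\le R$, this applies for all $k\le n$ to*
$$\mathbb H_R=\{\operatorname{Re}z>\log 2R\}.$$

*Proof.* The finite singular values of $f^k$ are $\xi_0,\dots,\xi_{k-1}$. A branch $\phi$ is a logarithm of $f\circ\phi-\kappa$, and $f\circ\phi$ is univalent and omits $\kappa$. So Lemma 2.1 applies. For the last claim, note that $e^{\operatorname{Re}\xi_k}=|\xi_{k+1}-\kappa|\le2R$ for $k<n$. ∎

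### 2.3. Two elementary estimates

**Lemma 2.3 (Upper bound for heights).** *For every $A>0$ there is $C$ with the following property. Let $V$ be a satellite of period $N$ with root in $D(0,A)$. Then every $\kappa\in\partial V\cap D(0,A)$ has height $H$ with $\log^*H\le N+C$.*

*Proof.* For $|\kappa|<A$, induction gives $|\xi_k|+A+2\le F^k(2A+2)$. Put $R=F^N(2A+2)$, so that $R\ge N$. By Lemma 2.2, a fixed point of $f^N$ with real part greater than $\log2R+10$ is repelling. Hence all points of a non-repelling cycle of period dividing $N$ have real part at most $\log 2R+10$, and therefore modulus at most $e^{11}R$. Applying this at $\kappa$ and at the root gives $H\le e^{11}NR\le e^{11}R^2$. ∎

The next lemma is a form of a classical observation [BR84, Sch03].

**Lemma 2.4 (Deep visits).** *If $R\geq\max(1,R_n)$ and $\operatorname{Re}\xi_n<-1-n\log 6R$, then $\kappa$ is attracting.*

*Proof.* For $k<n$ we have $|f'|\le6R$ on $D(\xi_k,1)$. So $f^n$ maps $D=D(\kappa,(6R)^{-n})$ into $D(\xi_n,1)$. It follows that $f^{n+1}(D)\subset D(\kappa,e^{\operatorname{Re}\xi_n+1})\Subset D$. ∎

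## 3. Barriers in the tract. Proof of Theorem A.

Rempe and Schleicher [RS09] used curves of attracting parameters as barriers where the singular orbit stays far to the right. We need barriers that also cross the region near the imaginary axis, with no assumption on the earlier part of the orbit.

### 3.1. The return map

For $h_0\ge2$, let $\mathcal S$ be the space of univalent maps $\psi$ on $\{\operatorname{Im}u>-h_0\}$ with $\psi(0)=0$ and $\psi'(0)=1$. We give it the topology of locally uniform convergence.

**Lemma 3.1.** *If $h_0$ is large enough, there is a continuous function $(\psi,t)\mapsto b_\psi(t)$ on $\mathcal S\times(0,\infty)$ such that:*

1. *$|b_\psi(t)/\psi(-t)-1|\le1/10$ for all $t$, and $b_\psi(t)=\psi(-t)$ for $t\notin[2,3]$;*
2. *the map $G(u)=\psi^{-1}(b_\psi(t)e^u)$ has an attracting cycle or a fixed point of multiplier $-1$.*

*Proof.* **Large $t$.** This is the argument of [ABF21, Theorem B], applied to the second return. Put $b_\psi(t)=\psi(-t)$ and $Q=(1+t)^{21}$. The hyperbolic distance from $0$ to $-t$ is at most $2\log(1+t)$. So Lemma 2.1 gives $|\psi(-t)|\le Q$ and $|\psi'(-t)|\ge1/Q$.

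Let $r=1/(8Q^2)$. For $|u|<r$ we have $|\psi(-t)e^u-\psi(-t)|<1/(4Q)$. By Koebe's theorem, $G(D(0,r))\subset D(-t,1)$. For $u\in D(-t,1)$ we have
$$|\psi(-t)e^u|\le Qe^{1-t}<r/8$$
as soon as $t\geq T$, where $T>3$ is an absolute constant. Koebe's theorem now gives $G^2(D(0,r))\subset D(0,r/2)$. Hence $G$ has an attracting cycle.

**The model.** As $h_0\to\infty$, the maps in $\mathcal S$ tend to the identity on compact sets, uniformly over $\mathcal S$. So for $t\le T$ we compare $G$ with $G_t(u)=-te^u$. It is classical that $G_t$ has an attracting fixed point for $0\le t<e$, and an attracting cycle of period two for $t>e$ [BR84]. The map $G_e$ fixes $-1$ with multiplier $-1$, and
$$G_e^2(-1+v)=-1+v-v^3/6+O(v^4).$$

**Near the period doubling.** Fix a small disk $\Delta$ around $-1$, and let $G$ be close to $G_e$ on $D(-1,1)$. Then $G$ has exactly one fixed point in $\Delta$. The map $G^2$ has exactly three, counted with multiplicity, all close to $-1$. The integral
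$$\iota=\frac1{2\pi i}\oint_{\partial\Delta}\frac{du}{u-G^2(u)}$$
stays bounded as $G\to G_e$.

Suppose that the fixed point of $G$ has real multiplier $-\theta$, with $\theta>1$. It is then a simple fixed point of $G^2$. The other two are exchanged by $G$, so they are distinct and simple. If $\nu$ is their multiplier under $G^2$, then
$$\iota=\frac1{1-\theta^2}+\frac2{1-\nu}.$$
Since $\theta$ is close to $1$, we get $\operatorname{Re}\frac1{1-\nu}>\frac12$, that is, $|\nu|<1$. Hence $G_e$ has an open neighborhood $\mathcal U$ in which every map whose fixed point in $\Delta$ has real multiplier satisfies (2).

**Gluing.** Choose $\delta<1/4$ with $G_t\in\mathcal U$ for $|t-e|\le\delta$. For such $t$, define $\theta>0$ by $\theta e^\theta=t$. For large $h_0$, the equation $\psi(u)=-\theta\psi'(u)$ has a unique solution $u_*$ near $-\theta$, and it depends continuously on $(\psi,t)$.

Put $\Lambda_\psi(t)=\psi(u_*)e^{-u_*}$. This number is close to $-t$, and $u\mapsto\psi^{-1}(\Lambda_\psi(t)e^u)$ fixes $u_*$ with multiplier $-\theta$. Let $\eta:(0,\infty)\to[0,1]$ be continuous, equal to $1$ for $|t-e|\le\delta/2$ and to $0$ for $|t-e|\ge\delta$. Set
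$$b_\psi(t)=\eta(t)\Lambda_\psi(t)+(1-\eta(t))\psi(-t).$$

For large $h_0$, (1) holds. If $|t-e|\le\delta/2$, then (2) holds by the choice of $\mathcal U$. On the compact set of $t\in[0,T]$ with $|t-e|\ge\delta/2$, the attracting cycles of $G_t$ persist under uniformly small perturbations. So (2) holds for these $t$ as well. ∎

We fix $h_0$ from now on. We say that $\kappa$ has a *record at time $n\geq1$* if
$$\operatorname{Im}\xi_k\le\operatorname{Im}\xi_n-h_0\quad\text{for all }k<n .$$
In this case let $\phi$ be the branch of $f^{-n}$ on $\{\operatorname{Im}z>\operatorname{Im}\xi_n-h_0\}$ with $\phi(\xi_n)=\kappa$. Put
$$\psi(u)=\frac{\phi(\xi_n+u)-\kappa}{\phi'(\xi_n)},\qquad \Lambda=\frac{e^{\xi_n}}{\phi'(\xi_n)} .$$
Then $\psi\in\mathcal S$. Whenever $\Lambda e^u$ lies in the image of $\psi$, we have
$$f^{n+1}(\xi_n+u)=\xi_n+\psi^{-1}(\Lambda e^u).$$

A *barrier* is a continuous logarithm $\beta$ of the curve $t\mapsto\phi'(\xi_n)b_\psi(t)$. Lemma 3.1 gives:
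$$\text{if $\xi_n$ lies on a barrier, then $\kappa$ is attracting or $n$-doubling.}\tag{3.1}$$

### 3.2. Barriers are nearly horizontal

**Lemma 3.2.** *There are absolute constants $R_*$ and $C_1$ with the following property. Let $\kappa$ have a record at time $n$. For each $m\in\mathbb Z$ there is a barrier $\beta_m$ with $\operatorname{Im}\beta_m(t)\to2\pi m$ as $t\to\infty$. For every $R\ge\max(R_*,R_n,n+1)$ it satisfies:*

1. *$|\operatorname{Im}\beta_m(t)-2\pi m|\le C_1n\log R$ for all $t$;*
2. *$|\operatorname{Im}\beta_m(t)-2\pi m|\le1$ whenever $\operatorname{Re}\beta_m(t)\ge5\log R$.*

*Moreover, $\beta_m(t)$ is jointly continuous in $(\kappa,t)$ on the set of parameters with a record at time $n$. Its real part tends to $-\infty$ as $t\to0$ and to $+\infty$ as $t\to\infty$, locally uniformly in $\kappa$.*

*Proof.* For $0\le k\le n$ let $\gamma_k(t)=f^k(\phi(\xi_n-t))$. Let $\gamma_{-1}$ be a continuous logarithm of $\gamma_0-\kappa$ for $t>0$. Put $X=R^4$ and $\ell=C\log R$, where $C$ is a large absolute constant. We take $R_*$ so large that $\ell\le R/2$.

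We construct times $X=t_n<t_{n-1}<\dots<t_0$ with the following two properties. The sign $\pm$ is $-$ for $k=n$ and $+$ otherwise.

- **(i)$_k$** The images of $(0,t_k]$ under $\gamma_0,\dots,\gamma_{k-1}$ and under $\operatorname{Im}\gamma_{-1}$ have diameter at most $(n-k+1)\ell$.
- **(ii)$_k$** We have $|\gamma_k(t_k)-\kappa|\le2X$ and $\gamma_k(t)\to\infty$. For $t\ge t_k$,
$$\pm\operatorname{Re}(\gamma_k-\kappa)\ge X/2,\qquad|\operatorname{Im}(\gamma_k-\kappa)|\le R^2,\qquad|\arg(\pm\gamma_k')|\le(n-k)/R .$$

Property (ii)$_n$ is clear, since $\gamma_n(t)=\xi_n-t$. The segment $\gamma_n([0,X])$ has hyperbolic diameter $O(\log R)$ in the domain of $\phi$. So (i)$_n$ follows from Lemma 2.2 and, for $\gamma_{-1}$, from the third function in Lemma 2.1.

Assume (i)$_k$ and (ii)$_k$ for some $k\ge1$, and let $t\ge t_k$. Then $|\arg(\pm(\gamma_k-\kappa))|\le1/R$. Since $\gamma_{k-1}$ is a logarithm of $\gamma_k-\kappa$, its imaginary part stays within $1/R$ of a constant. Its real part is at least $\log(X/2)$ and tends to $+\infty$. Also,
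$$|\arg\gamma_{k-1}'|=\left|\arg\frac{\gamma_k'}{\gamma_k-\kappa}\right|\le\frac{n-k+1}{R}\le1 .$$
So $\operatorname{Re}\gamma_{k-1}$ increases, from a value at most $\log2X$. Let $t_{k-1}$ be the time at which it equals $X$. By (i)$_k$,
$$|\operatorname{Im}(\gamma_{k-1}-\kappa)|\le2R+n\ell+1\le R^2\qquad(t\geq t_k).$$
This gives (ii)$_{k-1}$.

The arc $\gamma_{k-1}([t_k,t_{k-1}])$ has hyperbolic diameter $O(\log R)$ in $\mathbb H_R$. On this time interval, each of $\gamma_{-1},\dots,\gamma_{k-2}$ is the image of this arc under a branch of $f^{-j}$ with $1\le j\le n$. By Lemma 2.2 these images have diameter at most $\ell$. This gives (i)$_{k-1}$ and completes the induction.

By (ii)$_0$ we can choose $\gamma_{-1}$ so that its imaginary part tends to $2\pi m$, and stays within $1/R$ of $2\pi m$ for $t\geq t_0$. For $t\le t_0$ the construction gives $|\gamma_0-\kappa|\le2X$, so $\operatorname{Re}\gamma_{-1}\le\log2X$. By Lemma 3.1(1), the corresponding barrier $\beta_m$ differs from $\gamma_{-1}$ by less than $1$, and only on $[2,3]$. Together with (i)$_0$, this proves (1) and (2).

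For the last claims, note that $\phi(\xi_n+u)$ is jointly continuous in $(\kappa,u)$, and that one $R$ works for all nearby parameters. Since $|\gamma_0(t_0)-\kappa|\le2X$ and $f^n(\gamma_0(t_0))=\xi_n-t_0$, the time $t_0$ is locally bounded. So for a fixed large $t$, the value $\beta_m(t)$ is the logarithm, with imaginary part within $1$ of $2\pi m$, of a continuous function of $\kappa$. Joint continuity follows. Finally, $\gamma_0(t)\to\kappa$ as $t\to0$, and $\gamma_0(t)\to\infty$ as $t\to\infty$ because $f^n(\gamma_0(t))\to\infty$. Both limits are locally uniform in $\kappa$. ∎

### 3.3. Proof of Theorem A

Throughout, $L$ is large. We first show that for every non-attracting parameter,
$$\max_{k\le n}|\operatorname{Im}\xi_k|\le Y_n\ \text{ and }\ R_n>2Y_n\quad\Longrightarrow\quad\operatorname{Re}\xi_n\ge R_n/2 .\tag{3.2}$$
Choose $k\le n$ with $|\xi_k|=R_n$. Then $|\operatorname{Re}\xi_k|\ge R_n/2>1+n\log6R_n$. By Lemma 2.4, $\operatorname{Re}\xi_k$ is positive. Hence $|\xi_{k+1}|\ge e^{R_n/2}-R_n>R_n$, which forces $k=n$. This proves (3.2).

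It also gives $R_{n+1}\ge e^{R_n/2}-R_n$. Since $Y_{n+1}\le16Y_n$, the last assertion of the theorem follows from the first. We prove the first by induction on $n$.

**The case $n=0$.** If $\operatorname{Im}\kappa\in\pi+2\pi\mathbb Z$, then $f$ is conjugate to $G_t$ with $t=e^{\operatorname{Re}\kappa}$. So $\kappa$ is attracting or $0$-doubling. Thus $\mathcal C$ meets at most $L$ of these horizontal lines. It is connected and meets $D(0,L)$, so $|\operatorname{Im}\kappa|\le L+2\pi(L+1)\le Y_0$ on $\mathcal C$.

**The inductive step.** Let $1\le n\le N$, and assume the bound for all smaller indices. We have $Y_n-Y_{n-1}\ge4L^4n^3$, and $\mathcal C$ has at most $L(n+1)$ parameters that are $n$-doubling. So there is an interval
$$[a,b]\subset[Y_{n-1}+h_0,\,Y_n],\qquad b-a\ge L^3n^2,$$
such that the set
$$\mathcal C'=\{\kappa\in\mathcal C:\operatorname{Im}\xi_n\in[a,b]\}$$
contains none of them. Choose $m$ with $2\pi m$ within $\pi$ of the midpoint of $[a,b]$. For large $L$, both $a$ and $b$ are at distance more than $C_1n\log(2Y_n)+1$ from $2\pi m$.

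Every $\kappa\in\mathcal C'$ has a record at time $n$, and $\xi_n\notin\beta_m$ by (3.1). Let $\omega(\kappa)$ be the net change of $\arg(\beta_m(t)-\xi_n)$ as $t$ runs through $(0,\infty)$. By Lemma 3.2, $\omega$ is an odd multiple of $\pi$ and is locally constant on $\mathcal C'$.

Suppose that $\operatorname{Im}\xi_n=b$. We claim that the vertical ray going up from $\xi_n$ misses $\beta_m$.

- If $R_n\le2Y_n$, this follows from Lemma 3.2(1) with $R=2Y_n$.
- If $R_n>2Y_n$, then (3.2) gives $\operatorname{Re}\xi_n\ge R_n/2\geq5\log R_n$. The claim follows from Lemma 3.2(2) with $R=R_n$.

Hence $\omega=\pi$. In the same way, $\omega=-\pi$ when $\operatorname{Im}\xi_n=a$. Therefore the sets
$$\{\kappa\in\mathcal C:\operatorname{Im}\xi_n\ge b\}\cup\{\kappa\in\mathcal C':\omega=\pi\},$$
$$\{\kappa\in\mathcal C:\operatorname{Im}\xi_n\le a\}\cup\{\kappa\in\mathcal C':\omega\ne\pi\}$$
are disjoint, closed in $\mathcal C$, and cover $\mathcal C$. The second contains the parameter of hypothesis (1), so the first is empty. Thus $\operatorname{Im}\xi_n<b\le Y_n$ on $\mathcal C$. The lower bound follows by complex conjugation. ∎

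## 4. Slowly growing singular orbits

The next proposition is due to Benini and Lyubich [BL14] when the singular orbit is bounded; see also [BR20]. We need it for orbits of polynomial growth. The proof combines the pull-back of fundamental pieces of rays, as in [BL14], with the length–area argument behind the Pommerenke–Levin–Yoccoz inequality [Hub93].

**Proposition 4.1.** *If $\log^+R_n=o(n)$, then every repelling periodic point of $f$ is the landing point of a periodic ray.*

We will use the following inequality, for $g$ holomorphic on a simply connected domain $B$ with hyperbolic distance $d_B$:
$$|g(a)-g(b)|^2\le\frac{d_B(a,b)}{\pi}\int_B|g'|^2 .\tag{4.1}$$
By conformal invariance it reduces to the unit disk with $a=0$. There it follows from the Cauchy–Schwarz inequality for the Taylor series.

*Proof.* Let $z_0$ be repelling, of period $p$ and multiplier $\rho$, and put $\chi=\log|\rho|$. Let $\Psi$ be an entire linearizer, so that $\Psi(0)=z_0$ and $\Psi(\rho w)=f^p(\Psi(w))$. We normalize it to be univalent near $\overline{\mathbb D}$. For $j\in\mathbb Z$ put
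$$\Psi_j(w)=f^{j+ip}(\Psi(\rho^{-i}w)),$$
where $i$ is any integer with $j+ip\ge0$. Then $\Psi_{j+1}=f\circ\Psi_j$ and $\Psi_{j+p}(w)=\Psi_j(\rho w)$. There is $M$ such that $|\Psi_j|\le M$ on $\mathbb D$ for all $j\le0$.

By Picard's theorem we can fix $w_0$ with $\Psi(w_0)$ far out on the ray $g_{00\dots}$. The points $\Psi_j(w_0)$, $j\in\mathbb Z$, have bounded imaginary parts. Their real parts are bounded below, and grow like iterates of $F$ as $j\to+\infty$. All constants below depend only on $f$, $\Psi$ and $w_0$.

**Step 1: cells.** Let $R$ be large and put $N=\lceil K\log R\rceil$. The constant $K$ is fixed in Step 2, and the other constants do not depend on it. By hypothesis, $R_N\le R$ for large $R$. Put $X=R^3$, $x=\kappa+X$ and
$$B=\{2\log R<\operatorname{Re}z<X^2,\ |\operatorname{Im}z|<X^2\}.$$
Let $B^\circ$ be the set of points of $B$ at distance at least $1$ from $\partial B$.

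The hyperbolic diameters of $B$ in $\mathbb H_R$ and of $B^\circ$ in $B$ are both $O(\log R)$. The cycle of $z_0$ does not meet $\mathbb H_R$. By Lemmas 2.1 and 2.2 there is $\ell=C\log R$ such that every branch $\phi$ of $f^{-n}$ on $\mathbb H_R$, with $1\le n\le N$, satisfies
$$\operatorname{diam}\phi(B)\le\ell,\qquad \sup_B|\phi-z_0|\le e^\ell\inf_B|\phi-z_0| .\tag{4.2}$$
We take $C\geq4$, and $R$ so large that $\ell\ge M$.

A *cell* is a pair $(n,\Theta)$, where $n\in\mathbb Z$ and $\Theta:B\to\mathbb C^*$ is holomorphic, such that
$$\Psi_n\circ\Theta=\mathrm{id},\qquad|\Psi_j\circ\Theta|\le R\ \text{ for all }j<n .$$
If $(n,\Theta)$ is a cell, then so is $(n-ip,\rho^i\Theta)$ for each $i\in\mathbb Z$. We call these cells *equivalent*.

Distinct cells with the same $n$ have disjoint images. If $w$ lies in the image of $(n,\Theta)$, then $|\Psi_{n+1}(w)|\ge R^2-R>R$. So $w$ lies in no cell with index greater than $n+1$. Hence every point lies in at most two cells. The torus $\mathbb C^*/\rho^{\mathbb Z}$ has area $2\pi\chi$ in the metric $|dw/w|$. So any family of pairwise inequivalent cells satisfies
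$$\sum\int_B|\Theta'/\Theta|^2\le4\pi\chi .\tag{4.3}$$

**Step 2: a chain of cells.** Let $n_0$ be the first index with $\operatorname{Re}\Psi_{n_0}(w_0)\ge\log X$. Then $0\le n_0\le\log R$. Put $n_k=n_0-k$. We construct points $w_k$ satisfying
$$\Psi_{n_k}(w_k)\in B^\circ,\qquad|\Psi_j(w_k)|\le(k+1)\ell\ \text{ for }j<n_k,\tag{4.4}$$
and cells $(n_k,\Theta_k)$ with $w_k\in\Theta_k(B^\circ)$ and $w_{k+1}=\Theta_k(x)$. The point $w_0$ satisfies (4.4).

Suppose that $w_0,\dots,w_k$ have been constructed, and that the $k$ cells obtained so far are pairwise inequivalent. Apply (4.1) to each $\log\Theta_j$, and use (4.3) and the Cauchy–Schwarz inequality. This gives
$$\log|w_k|\le\log|w_0|+C\sqrt{k\log R}.$$
On the other hand, $|\Psi_{n_k}(w_k)|>M$. By the definition of $M$,
$$\log|w_k|\ge\chi\lfloor-n_k/p\rfloor\ge\chi\Big(\frac{k-\log R}{p}-1\Big).$$
Comparing the two bounds, we obtain
$$k\le C_2\log R,\qquad\log|w_k|\le C_3\log R .\tag{4.5}$$

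Fix $r_0$ with $D(z_0,r_0)\subset\Psi(\mathbb D)$. By (4.5) there is a constant $C_4$ such that $i=\lceil C_4\log R\rceil$ satisfies
$$n_k+ip\ge1,\qquad|\rho^{-i}w_k|<1,\qquad|\Psi(\rho^{-i}w_k)-z_0|<e^{-\ell}r_0 .$$
We take $K=p(C_4+1)+1$, so that $n_k+ip\le N$.

Let $\phi$ be the branch of $f^{-(n_k+ip)}$ on $\mathbb H_R$ that takes $\Psi_{n_k}(w_k)$ to $\Psi(\rho^{-i}w_k)$. By (4.2), $\phi(B)\subset\Psi(\mathbb D)$. So we may define
$$\Theta_k=\rho^i\,(\Psi|_{\mathbb D})^{-1}\circ\phi\quad\text{on }B .$$
Then $\Psi_{n_k}\circ\Theta_k=\mathrm{id}$ and $w_k\in\Theta_k(B^\circ)$.

For $-ip\le j<n_k$, the map $\Psi_j\circ\Theta_k$ is a branch of $f^{-(n_k-j)}$, so (4.2) applies to it. For $j<-ip$ it is bounded by $M$. Hence $|\Psi_j\circ\Theta_k|\le(k+2)\ell\le R$ for all $j<n_k$, and $(n_k,\Theta_k)$ is a cell.

Put $w_{k+1}=\Theta_k(x)$. The point $\Psi_{n_{k+1}}(w_{k+1})$ is a preimage of $x$ of modulus at most $R$. So it equals $\log X+2\pi i m_k$ for some integer $m_k$ with $|m_k|\le R$, and it lies in $B^\circ$. Thus (4.4) holds for $k+1$.

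**Step 3: the periodic ray.** By (4.5), the construction must produce two equivalent cells. So there are $k$ and $q\ge1$ with $\Theta_{k+qp}=\rho^q\Theta_k$.

Put $L_j(z)=\operatorname{Log}(z-\kappa)+2\pi i m_j$. For $k\le j<k+qp$ we have
$$\Theta_j=\Theta_{j+1}\circ L_j\quad\text{on }D(x,X/2),\tag{4.6}$$
because both sides are inverse branches of $\Psi_{n_j}$ that take $x$ to $w_{j+1}$. Keep only this block of indices, and extend it to all $j\in\mathbb Z$ by $\Theta_{j+qp}=\rho^q\Theta_j$ and $m_{j+qp}=m_j$. Then (4.6) holds for all $j$.

Let $g_j$ be the periodic ray with address $m_{j-1}m_{j-2}\dots$. For $t\ge\log X$ it is given by
$$g_j(t)=\lim_{r\to\infty}L_{j-1}\circ\dots\circ L_{j-r}(F^r(t)).$$
Since $|m_j|,|\kappa|\le R$ and $F(t)\ge R^3-1$, induction on $r$ gives $|g_j(t)-t-2\pi i m_{j-1}|\le1$. Also $g_{j+1}(t)=L_j(g_j(F(t)))$.

Let $J=[\log X,X-1]$, and note that $F(\log X)=X-1$. Then $g_j(J)\subset B$ and $g_j(X-1)\in D(x,X/2)$. By (4.6), the arcs $\Theta_j(g_j(J))$ join up to form a curve. This curve is invariant under multiplication by $\rho^q$, and it tends to $0$ as $j\to-\infty$.

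Take $j=n_0$, so that $n_j=0$. For $r\geq0$, the map $\Psi$ sends the arc with index $j-r$ to an arc that $f^r$ maps onto $g_{j-r}(J)$. These arcs are therefore the successive pull-backs that continue $g_j$ to all $t>0$. They converge to $\Psi(0)=z_0$, so $g_j$ lands at $z_0$. ∎

## 5. The size of satellites. Proof of Theorem B.

Part (b) follows from Lemma 2.3, so we prove (a).

Let $p$ be the period of $W$ and let $c_j$ be the root of $V_j$. Since $c$ is irrationally indifferent, $N_j\to\infty$. Let $\alpha_j$ be the arc of $\partial V_j$ from $c_j$ to $\kappa_j$. We will show that the whole arcs $\alpha_j$ shrink to $c$.

**Lemma 5.1.** *There is $L$ such that every limit of points $\kappa_j'\in\alpha_j$, along any subsequence, satisfies $R_n\le2(L(n+1))^4$ for all $n$.*

*Proof.* Let $I\subset\partial W$ be a compact arc with $c$ in its interior, on which the period is $p$. Let $2\pi|I|$ be the length of $\Sigma_W(I)$. The arc $I$ contains a parabolic parameter, whose singular orbit is bounded by (F1). Choose $L\ge\max(L_0,|I|+1)$ such that this orbit lies in $D(0,L)$.

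For large $j$, the set $\mathcal C_j=I\cup\alpha_j$ is connected and consists of indifferent parameters. We count its $n$-doubling parameters.

- On $I$, they satisfy $p\mid n+1$ and $\exp\big(\tfrac{n+1}{p}\Sigma_W\big)=-1$. By (F2) there are at most $(n+1)(|I|+1)$ of them.
- On $\alpha_j\setminus\{c_j\}$ there are, in the same way, at most $(n+1)(H_j+1)$. There are none if $n\le N_j-2$, since the period there is $N_j$.

So Theorem A applies to $\mathcal C_j$ in two ways: with constant $L$ for $n\le N_j-2$, and with constant $L+H_j+1$ for all $n$. By (F1), no parameter in $\mathcal C_j$ is escaping. The second application therefore gives
$$R_{N_j-1}\le2\big((L+H_j+1)N_j\big)^4\quad\text{on }\mathcal C_j .\tag{5.1}$$

Now fix $n$ and take $j$ with $n\le N_j-2$. Suppose that some parameter of $\mathcal C_j$ has $R_n>2(L(n+1))^4$. The first application shows that this parameter has
$$R_{N_j-1}\ge F^{N_j-1-n}(1)=F^2(x_j),\qquad x_j=F^{N_j-3-n}(1).$$
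Since $\log^*H_j-N_j\to-\infty$, for large $j$ we have $H_j\le x_j$ and $L+1+N_j\le x_j$. The right-hand side of (5.1) is then at most $32x_j^8$, which is less than $F^2(x_j)$. This is a contradiction.

So for each $n$ the required bound holds on $\alpha_j$ for all large $j$. It passes to the limit by continuity of $R_n$. ∎

*Proof of Theorem B(a).* Let $D$ be a small closed disk around $c$. Near $D$, a point of the cycle of period $p$ has a holomorphic continuation $z(\kappa)$, with non-constant multiplier $\rho(\kappa)$. By (F3), $W$ is the only component of period $p$ with $c$ on its boundary. So, for small $D$, every $\kappa\in D$ with $|\rho(\kappa)|\le1$ lies in $\overline W$.

Suppose that infinitely many arcs $\alpha_j$ leave $D$. Let $\kappa_j'$ be the first point of $\alpha_j$ on $\partial D$. After passing to a subsequence, $\kappa_j'\to\kappa_*\in\partial D$.

Assume first that $|\rho(\kappa_*)|>1$. By Lemma 5.1 and Proposition 4.1, a periodic ray, of period $Q$ say, lands at $z(\kappa_*)$. By (F5), the ray with the same address lands at $z(\kappa_j')$ for large $j$. By (F4), a ray of period $N_j$ lands there too. Then (F5) gives $N_j=Q$ for all large $j$, which contradicts $N_j\to\infty$.

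Hence $\kappa_*\in\overline W$. As $W$ is open and disjoint from the arcs $\alpha_j$, we have $\kappa_*\in\partial W\setminus\{c\}$. Choose a satellite $V$ of $W$ whose root $c''$ lies on $\partial W$ strictly between $c$ and $\kappa_*$.

By (F2) there is a simple curve $\Gamma$ that comes from $\infty$ through $W$, passes through $c''$, and returns to $\infty$ through $V$. For example, take the preimages of horizontal rays under $\Sigma_W$ and $\Sigma_V$. The curve $\Gamma$ cuts $W$ into two parts, one with $c$ and the other with $\kappa_*$ on its boundary. So it separates $c$ from $\kappa_*$.

For large $j$, the arc $\alpha_j$ must therefore meet $\Gamma$. But $\alpha_j$ contains no attracting parameter, and its only point of period $p$ is $c_j\ne c''$. This contradiction shows that $\alpha_j\subset D$ for large $j$. Since $D$ can be taken arbitrarily small, the arcs $\alpha_j$ shrink to $c$. ∎

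## 6. Invariance of the period. Proof of Theorem C and Corollary D.

We first check that a continuous map preserving multipliers respects the boundaries of hyperbolic components.

**Lemma 6.1.** *Let $\gamma$ be a continuous map from an interval to $\mathcal N$ such that $\mu\circ\gamma$ is continuous. Then $\gamma$ lies on the boundary of a single hyperbolic component $V$, and all its points have the period of $V$.*

*Proof.* For each component $V$, let $Z_V$ be the set of $t$ such that $\gamma(t)$ lies on $\partial V$ and has the period of $V$. By (F3), these countably many sets partition the interval.

Each $Z_V$ is closed. Indeed, a limit point outside $Z_V$ could only be mapped to the root of a satellite $V$. There $e^{\Sigma_V}=1$ but $\mu\ne1$, which contradicts the continuity of $\mu\circ\gamma$. By Sierpiński's theorem, an interval has no non-trivial countable partition into closed sets. So only one $Z_V$ is non-empty. ∎

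*Proof of Theorem C.* Let $I\subset U\cap\partial W$ be a small open arc around $c$ on which the period is $p$. Then $\mu$ is continuous on $I$. By Lemma 6.1, $h(I)$ lies on the boundary of one component $W'$, and its points have the period $p'$ of $W'$. To compare $p$ and $p'$, we may therefore move $c$ within $I$. So we assume that $c$ is irrationally indifferent, and hence so is $c'=h(c)$.

Choose $c_j\in I$ tending to $c$, such that $\mu(c_j)$ is a primitive $q_j$-th root of unity. Then $q_j\to\infty$. The point $c_j$ is the root of a satellite $V_j$ of $W$, of period $pq_j$. Since $h$ preserves multipliers, $c_j'=h(c_j)$ is the root of a satellite $V_j'$ of $W'$, of period $p'q_j$. By continuity, $c_j'\to c'$.

*Claim.* If $\alpha\subset U\cap\partial V_j$ is an arc starting at $c_j$, then $h(\alpha)\subset\partial V_j'$, and $h$ preserves heights on $\alpha$.

By Lemma 6.1, $h(\alpha\setminus\{c_j\})$ lies on the boundary of one component $V'$, and $\exp(\Sigma_{V'}\circ h)=\exp\Sigma_{V_j}$ on $\alpha\setminus\{c_j\}$. Passing to the limit, we get $c_j'\in\partial V'$ and $\exp\Sigma_{V'}(c_j')=1$. Since $\mu(c_j')\ne1$, this rules out $V'=W'$. So $V'=V_j'$ by (F3). Finally, $\Sigma_{V'}\circ h-\Sigma_{V_j}$ is continuous on $\alpha$ with values in $2\pi i\mathbb Z$, so it is constant. This proves the claim.

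Suppose that $p'<p$. Put $k_j=pq_j-\lfloor q_j/2\rfloor$, and let $\kappa_j\in\partial V_j$ have height $F^{k_j}(1)$. By Theorem B(a), the arcs from $c_j$ to $\kappa_j$ shrink to $c$, so they eventually lie in $U$. By the claim, $h(\kappa_j)\in\partial V_j'$ also has height $F^{k_j}(1)$. Since $k_j-p'q_j\ge q_j/2$, Theorem B(b) gives $h(\kappa_j)\to\infty$. This contradicts the continuity of $h$ at $c$. Hence $p'\ge p$.

Now suppose that $p'>p$. Fix a closed disk $D\subset U$ centered at $c$. The curve $\partial V_j$ is unbounded, so for large $j$ it contains an arc in $D$ from $c_j$ to a point $\kappa_j\in\partial D$. By Lemma 2.3, the height $H_j$ of $\kappa_j$ satisfies $\log^*H_j\le pq_j+C$.

By the claim, $h(\kappa_j)\in\partial V_j'$ has height $H_j$ as well, and $\log^*H_j-p'q_j\to-\infty$. Theorem B(a) gives $h(\kappa_j)\to h(c)$, although $\kappa_j$ stays on $\partial D$. So $h$ is not a homeomorphism onto its image. ∎

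*Proof of Corollary D.* Indifferent parameters lie in the bifurcation locus and are non-escaping, so $\mathcal N\subset Z$. Given $c\in U\cap\mathcal N$, let $W$ be the component of period $\operatorname{per}(c)$ with $c\in\partial W$. Theorem C, applied to the restriction of $\tau$ to $U\cap X(W)$, gives $\operatorname{per}(\tau(c))=\operatorname{per}(c)$. ∎
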